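\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cl}{\operatorname{cl}}

\title{Matroid Rank Reduction via the Heaviest Cocircuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rank-$p$ reduction asks for the cheapest way to lower the rank of a weighted $n$-element matroid by $p$ through deletions. Its graphic case is minimum $(p+1)$-cut.
Cong, Xu, and Zhao proved that if the cogirth of every restriction is at most $d$ times its strength, then deleting a lightest cocircuit $p$ times costs at most $d$ times the optimum of the natural linear programming relaxation, and the problem can be solved exactly in deterministic $n^{(2d-1)p+O(1)}$ time.

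We give a simpler proof.
The LP bound follows from a single use of the hypothesis, at the step where the greedy algorithm deletes its heaviest cocircuit.
The argument has no induction on $p$ and does not decompose or rescale the fractional solution.
We also shorten the analysis of the exact algorithm, replacing an average over a dual solution by the feasibility of one vector.
\end{abstract}

\section{Introduction}

Consider a matroid $M$ with ground set $E$ and weights $w:E\to\mathbb R_{\ge0}$.
The \emph{rank-$p$ reduction} problem~\cite{JV15} is to find a lightest set $A\subseteq E$ with $r(E\setminus A)\le r(M)-p$. Denote the optimal weight by $\lambda_{p,w}(M)$.
Since $r(E\setminus A)$ is the maximum of $|B\setminus A|$ over all bases $B$, the condition on $A$ says that $|A\cap B|\ge p$ for each $B$.
Relaxing integrality gives the \emph{base-hitting LP}
\begin{equation}\label{eq:lp}
\lambda^*_{p,w}(M):=\min\bigl\{\,w\cdot x \bigm| x\in[0,1]^E,\ x(B)\ge p\text{ for every base }B\,\bigr\}.
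\end{equation}
When $p=1$, the integral optimum is the \emph{cogirth} $\lambda_w(M)$, the least weight of a cocircuit, and the fractional optimum is the \emph{strength} $\sigma_w(M)$, the largest value of a fractional packing of bases.

Cong, Xu, and Zhao~\cite{CXZ26} showed that a bound on the ratio of these two numbers, valid for all restrictions of $M$, bounds the integrality gap of~\eqref{eq:lp} for every $p$.
The purpose of this note is to prove their theorem directly.

\paragraph{Previous work.}
For graphs, the greedy algorithm that keeps deleting a minimum cut is due to Saran and Vazirani~\cite{SV95}, and the relaxation~\eqref{eq:lp} is due to Naor and Rabani~\cite{NR01}.
Its gap on $v$-vertex graphs is $2(1-1/v)$.
Chekuri, Guha, and Naor~\cite{CGN06} proved this by the primal--dual method, and Chekuri, Quanrud, and Xu~\cite{CQX20} gave a proof based on complementary slackness.
The latter paper also turns the gap into an exact algorithm, extending the tree-packing methods of Karger~\cite{Kar00} and Thorup~\cite{Tho08}.

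For matroids, the ratio of cogirth to strength was considered by Karger~\cite{Kar98}.
Related hypotheses on contraction minors underlie recent randomized~\cite{CCZ26} and deterministic~\cite{CXZ26a} algorithms.
The only earlier proof of the general LP bound that we know is that of~\cite{CXZ26}. It rests on the inequality
\[
\lambda^*_{1,w}(M)+\lambda^*_{p-1,w}(M\setminus C)\le\lambda^*_{p,w}(M)\qquad\text{for every cocircuit }C.
\]
To obtain it, a feasible solution is split into a rescaled restriction and a remainder, and the two pieces are shown to be feasible for two different LPs.
The inequality is then telescoped along the $p$ greedy steps, and the ratio hypothesis is applied at each step.

\paragraph{Our contributions.}
We prove the LP bound (Theorem~\ref{thm:gap}) by looking at one step only, the one that deletes the heaviest cocircuit.
A fractional solution has to place $p$ units on each base.
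It can place up to one unit in each earlier cocircuit, at a unit price equal to the weight of that cocircuit.
Every remaining unit costs at least the current strength, which is at least a $1/d$ fraction of the weight of \emph{any} cocircuit that the algorithm deletes.
Adding up these prices is the whole proof.

For completeness we also derive the exact algorithm (Theorem~\ref{thm:exact}), with the same running time as in~\cite{CXZ26}.
Its analysis uses neither a random base nor contraction minors. The one outside tool is the optimization--separation theorem, which~\cite{CXZ26} needs as well.

Both theorems are due to Cong, Xu, and Zhao.
From their paper we also take the device of extending a base by the element of a cocircuit with the smallest $x$-value, and the enumeration scheme, which they adapt from~\cite{CQX20}.
The main new point is that the heaviest cocircuit alone suffices.

\section{Preliminaries}

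Matroid terminology is as in~\cite{Oxl06}.
We use $r$ for rank, $\cl$ for closure, $E(N)$ and $\B(N)$ for the ground set and the bases of a matroid $N$, and $x(A)$ for $\sum_{e\in A}x_e$.
The complement of a cocircuit $C$ of $N$ is a hyperplane.
Thus a base of $N\setminus C$ together with any one element of $C$ is a base of $N$.

Let $N$ have positive rank.
Its strength $\sigma_w(N)$ is the maximum of $\sum_{B\in\B(N)}y_B$ over all $y\ge0$ with $\sum_{B\ni e}y_B\le w_e$ for every element $e$.
If $x\ge0$ and $x(B)\ge q$ for all $B\in\B(N)$, then a maximum packing $y$ gives
\begin{equation}\label{eq:weak}
\sum_{e\in E(N)}w_ex_e\;\ge\;\sum_{B\in\B(N)}y_B\,x(B)\;\ge\;q\,\sigma_w(N).
\end{equation}
The proof of Theorem~\ref{thm:gap} needs nothing else about strength.\footnote{Strength is often defined as the minimum of $w(E(N)\setminus F)/(r(N)-r(F))$ over flats $F\ne E(N)$. The definitions agree by the base-packing theorem~\cite[Section~42.4]{Sch03}. One can also get the bound in~\eqref{eq:weak} directly from this second definition. For $\theta\ge0$ let $U_\theta:=\{e\in E(N):x_e>\theta\}$. A base $B$ chosen greedily in increasing order of $x$ has $|B\cap U_\theta|=r(N)-r(E(N)\setminus U_\theta)$, so $w(U_\theta)\ge\sigma_w(N)\,|B\cap U_\theta|$. Now integrate over $\theta$.}

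\section{Rank-\texorpdfstring{$p$}{p} reduction}

Fix a matroid $M$ on a set $E$ of $n$ elements, weights $w\ge0$, and an integer $p$ with $1\le p\le r(M)$.
A \emph{$p$-cocycle} is the complement of a flat of rank at most $r(M)-p$.
Replacing $E\setminus A$ by its closure keeps its rank and can only shrink $A$, so $\lambda_{p,w}(M)$ is attained by a $p$-cocycle.

\subsection{The gap of the base-hitting LP}

The greedy algorithm starts from $M_0:=M$.
For $i=0,\dots,p-1$, it takes a minimum-weight cocircuit $C_i$ of $M_i$ and sets $M_{i+1}:=M_i\setminus C_i$.
Its output is $S:=C_0\cup\dots\cup C_{p-1}$.
Each $E(M_{i+1})$ is a hyperplane of $M_i$, so $E\setminus S$ is a flat of $M$ of rank $r(M)-p$, and $S$ is a $p$-cocycle.

\begin{theorem}\label{thm:gap}
Let $d\ge1$, and assume that $\lambda_w(N)\le d\,\sigma_w(N)$ for all restrictions $N$ of $M$ of positive rank. Then
\[
\lambda_{p,w}(M)\le w(S)\le d\,\lambda^*_{p,w}(M).
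\]
\end{theorem}

\begin{proof}
Write $c_i:=w(C_i)$ and choose $j$ with $c_j$ largest.
Let $x$ be feasible for~\eqref{eq:lp}.
For $i<j$, let $e_i$ be an element of $C_i$ with the smallest $x$-value, and call this value $a_i$.

Adding $e_{j-1},\dots,e_0$ to a base of $M_j$ gives a base of $M$.
So every base of $M_j$ has $x$-value at least $q:=p-\sum_{i<j}a_i>0$.
By~\eqref{eq:weak}, the cost of $x$ on $E(M_j)$ is at least $q\,\sigma_w(M_j)\ge q\,c_j/d$.
Its cost on $C_i$, for $i<j$, is at least $a_ic_i$.
These sets are disjoint and $d\ge1$, so
\[
d\,(w\cdot x)\;\ge\;q\,c_j+\sum_{i<j}a_ic_i
\;=\;p\,c_j-\sum_{i<j}a_i(c_j-c_i)
\;\ge\;p\,c_j-\sum_{i<p}(c_j-c_i)\;=\;w(S),
\]
where the last inequality holds because $a_i\le1$ and $c_i\le c_j$.
\end{proof}

The proof shows more than the statement.
Let $C_0,\dots,C_{p-1}$ be any successively deleted cocircuits, of minimum weight or not.
Their union costs at most $d\,\lambda^*_{p,w}(M)$ as soon as a heaviest one, $C_j$, satisfies $w(C_j)\le d\,\sigma_w(M_j)$.
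The ratios of the other restrictions play no role.

The bound $\lambda^*_{p,w}(M)\ge\sum_{i<p}\sigma_w(M_i)$ that comes from telescoping in~\cite{CXZ26} is not lost either.
Since $\sigma_w(M_i)\le w(C_i)$, the same proof works with $c_i:=\sigma_w(M_i)$ and $d:=1$, and it gives exactly this bound.

\subsection{Exact solution by enumeration}

Now let $M$ be given by an independence oracle and let $w$ be rational.
We use the optimization--separation theorem in the following form~\cite[Lemma~6.5.15]{GLS88}.
\begin{quote}
Let a nonempty polytope in $\mathbb R^n$ be defined by a system of rational inequalities, each of encoding length at most $\varphi$.
Suppose an oracle returns a violated inequality of the system for any rational point outside the polytope, and accepts all other rational points.
Then one can compute the minimum of $w\cdot x$ over the polytope, together with at most $n$ of the inequalities that by themselves give the same minimum.
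The algorithm is deterministic, and its time and number of oracle calls are polynomial in $n$, $\varphi$, and the encoding length of $w$.
\end{quote}
(The inequalities are the support of a basic optimal dual solution.)
As is usual when this theorem is applied, our running times suppress the polynomial dependence on the encoding length of $w$.

To separate over~\eqref{eq:lp}, check the bounds $0\le x\le1$ and find a base of minimum $x$-value.
So in polynomial time we obtain $\lambda^*_{p,w}(M)$ and a family $\F$ of at most $n$ bases with
\begin{equation}\label{eq:small}
\lambda^*_{p,w}(M)=\min\bigl\{\,w\cdot x \bigm| x\in[0,1]^E,\ x(B)\ge p\text{ for }B\in\F\,\bigr\}.
\end{equation}

\begin{theorem}\label{thm:exact}
Let $\rho:=\lambda_{p,w}(M)/\lambda^*_{p,w}(M)$, with $\rho:=1$ if the denominator is zero.
A deterministic algorithm that is not told $\rho$ finds a $p$-cocycle of minimum weight in $n^{(2\rho-1)p+O(1)}$ time.
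\end{theorem}

\begin{proof}
Abbreviate $\lambda:=\lambda_{p,w}(M)$ and $\lambda^*:=\lambda^*_{p,w}(M)$.
If $\lambda^*=0$, then the support of an optimal $x$ has weight zero and meets each base in at least $p$ elements, so we return $E\setminus\cl(\{e:w_e>0\})$.
Otherwise $\F$ is nonempty.

Let $A$ be an optimal $p$-cocycle, and choose $B_0\in\F$ minimizing $k:=|A\cap B_0|$.
As $k\ge p$, the vector equal to $p/k$ on $A$ and to $0$ elsewhere is feasible for~\eqref{eq:small}.
Hence $\lambda^*\le p\lambda/k$, that is, $k\le p\rho$.

The flat $E\setminus A$ has rank at most $r(M)-p$ and contains the independent set $B_0\setminus A$ of size $r(M)-k$.
It is therefore spanned by $B_0\setminus A$ and at most $k-p$ further elements.
So for $t=\lfloor p\rho\rfloor$, the set $A$ appears in the list
\[
\mathcal L_t:=\bigl\{\,E\setminus\cl\bigl((B\setminus X)\cup Y\bigr) \bigm| B\in\F,\ X\subseteq B,\ Y\subseteq E,\ |Y|+p\le|X|\le t\,\bigr\}.
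\]
Every member of $\mathcal L_t$ is a $p$-cocycle, because $|(B\setminus X)\cup Y|\le r(M)-p$.
Running over $B$, $X$, and $Y$ produces $\mathcal L_t$ in $n^{2t-p+O(1)}$ time.

For $t=p,p+1,\dots$, find a lightest set $A_t\in\mathcal L_t$, and return it if $p\,w(A_t)<(t+1)\lambda^*$.
Since $w(A_t)\ge\lambda$, this test fails for $t<\lfloor p\rho\rfloor$.
At $t=\lfloor p\rho\rfloor$ we have $w(A_t)=\lambda$, and the test succeeds.
The total time is $n^{2p\rho-p+O(1)}$.
\end{proof}

Under the hypothesis of Theorem~\ref{thm:gap} we have $\rho\le d$, so the exact algorithm takes $n^{(2d-1)p+O(1)}$ time.
The hypothesis passes to each $M_i$, so the case $p=1$ finds a lightest $1$-cocycle of $M_i$ in $n^{2d-1+O(1)}$ time.
Extending its complement to a hyperplane gives a minimum-weight cocircuit.
The greedy algorithm can thus be run in $p\,n^{2d-1+O(1)}$ time, again without knowing $d$.

\section{Graphic matroids and other classes}

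For a connected graph $G$ on $v\ge2$ vertices, the hypothesis holds with $d=2(1-1/v)$ by the following standard count.
Let $N$ be the graphic matroid of a subgraph $H$, and let $F$ be a flat of $N$ with $h:=r(N)-r(F)\ge1$.
At least $h+1$ components of $(V(H),F)$ are proper parts of components of $H$.
The edges leaving any one of them weigh at least $\lambda_w(N)$ and lie outside $F$, and each edge is counted at most twice.
Thus $(h+1)\lambda_w(N)\le2w(E(N)\setminus F)$.
Since $h\le v-1$, the flat formula for strength gives $\lambda_w(N)\le2(1-1/v)\,\sigma_w(N)$.
Theorem~\ref{thm:gap} then recovers the gap bound of~\cite{CGN06,CQX20} for the Naor--Rabani LP, with the Saran--Vazirani cut as the witness.

Cong, Xu, and Zhao also verify the hypothesis with $d=2$ for weighted quasi-graphic matroids, and with $d=ks$ for unweighted $(k,\ell)$-count matroids of hypergraphs with $0\le\ell\le k$ and edges of size at most $s$.
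We do not reprove these class-specific estimates, and nothing above depends on them.
Substituting them into Theorems~\ref{thm:gap} and~\ref{thm:exact} gives the approximation ratios and running times stated for those classes in~\cite{CXZ26}.

\end{document}
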